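\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[No grow-up far above the threshold]{No grow-up far above the threshold for the slightly supercritical nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing nonlinear Schr\"odinger equation on $\R^d$, $d\ge2$, when the critical regularity $s_c>0$ is small. Whether a global solution can be unbounded in $H^1$ is an open problem, which Liu and Yang recently settled below the ground state. We show that this does not happen up to the mass-energy level $s_c^{-1/4}$, an arbitrarily large multiple of that of the ground state. No symmetry, decay or sign condition is imposed on the data. We obtain a uniform bound for the kinetic energy of global solutions, and deduce that finite time blow-up is stable in a correspondingly large set of data.
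\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

This paper concerns the focusing equation
\begin{align}\label{NLS}\tag{NLS}
 i\partial_tu+\Delta u+|u|^{p-1}u=0,\qquad u(0)=u_0\in H^1(\R^d),
\end{align}
where $d\ge2$ and $s_c:=\frac d2-\frac2{p-1}\in(0,1)$. Each datum generates a unique maximal solution, which depends continuously on the datum on compact time intervals. If its lifespan has a finite endpoint, then $\|\nabla u(t)\|_{L^2}$ tends to infinity there, and we say that $u$ blows up. The mass and the energy
\[
 M(u)=\|u\|_{L^2}^2,\qquad E(u)=\frac12\|\nabla u\|_{L^2}^2-\frac1{p+1}\|u\|_{L^{p+1}}^{p+1}
\]
are constant in time. See \cite{Caz03} for these facts. A solution \emph{grows up} in positive time if it exists on $[0,\infty)$ and is unbounded in $H^1$ there.

Let $Q$ be the ground state of $-\Delta Q+Q-Q^p=0$. The following alternative is due to Holmer and Roudenko \cite{HoRo10}, Akahori and Nawa \cite{AkNa13} and Guevara \cite{Gue14} below the threshold, and to Gustafson and Inui \cite{GuIn22} on it.

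\begin{theorem*}[Blow-up or grow-up]
Assume that
\begin{gather}
 M(u_0)^{\frac{1-s_c}{s_c}}E(u_0)\le M(Q)^{\frac{1-s_c}{s_c}}E(Q),\label{eq:thr}\\
 \|u_0\|_{L^2}^{1-s_c}\|\nabla u_0\|_{L^2}^{s_c}>\|Q\|_{L^2}^{1-s_c}\|\nabla Q\|_{L^2}^{s_c}.\label{eq:grad}
\end{gather}
Then $u$ blows up or grows up in each time direction, unless it is, up to symmetries, the special solution $Q^+$ of \cite{DuRo10,CFR22}.
\end{theorem*}

Gustafson and Inui \cite[Section 1.1]{GuIn22} record as an open problem whether \eqref{NLS} has any grow-up solution at all. For the $L^2$-critical equation on $\R^2$ such solutions exist, by the work of Martel and Rapha\"el \cite{MaRa18}. Below the threshold the problem was recently solved by Yang \cite{Yan26} for the 3d cubic equation, and then by Liu and Yang \cite{LiYa26}.

\begin{theorem*}[No grow-up below the ground state]
Let $0<s_c\le1/2$. If \eqref{eq:grad} holds and the inequality \eqref{eq:thr} is strict, then $u$ blows up in both time directions.
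\end{theorem*}

Above the threshold, Nakanishi and Schlag \cite{NaSc12} described the radial 3d cubic dynamics for energies close to that of $Q$. Duyckaerts and Roudenko \cite{DuRo15} gave criteria at large energies under conditions on the initial variance. Results about general large solutions, such as Tao's attractor theorem \cite{Tao07}, take boundedness in $H^1$ as a hypothesis. This contrasts with heat and Klein--Gordon equations, where bounds for global solutions are classical in suitable ranges of powers \cite{Gig86,Caz85}.

The difficulty above the threshold is of a new kind. The arguments of \cite{Yan26,LiYa26} use that the virial functional stays negative for all time, and this now fails. A virial estimate still controls time integrals of $\|\nabla u\|_{L^2}^2$, but such integrals are finite even for the self-similar blow-up solutions of \cite{MRS10}. One has to exclude a solution that comes closer and closer to collapse and recovers each time. We do this for powers slightly above the $L^2$-critical one.

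\subsection{Main result}

Write $E_+=\max(E,0)$ and $L:=\exp(s_c^{-19/20})$.

\begin{theorem}\label{thm1}
For every $d\ge2$ there is $s_*(d)>0$ such that the following holds for $0<s_c<s_*(d)$. Let $u$ be a solution to \eqref{NLS} with $u_0\neq0$ and
\begin{align}\label{ME}\tag{ME}
 M(u_0)^{1-s_c}E_+(u_0)^{s_c}\le s_c^{-1/4}.
\end{align}
Then exactly one of the following occurs:
\begin{enumerate}
\item $u$ blows up in finite positive time;
\item $u$ exists on $[0,\infty)$ and is bounded in $H^1$ there. In this case $E(u_0)>0$ and
\[
 \|\nabla u(t)\|_{L^2}^2\le L\,E(u_0)\qquad\text{for all }t\ge2E(u_0)^{-\frac1{1-s_c}}.
\]
\end{enumerate}
The same holds in negative time. In particular, $u$ does not grow up.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item By Lemma \ref{lem:var}, condition \eqref{ME} is satisfied whenever
\[
 M(u_0)^{\frac{1-s_c}{s_c}}E(u_0)\le s_c^{-\frac1{5s_c}}\,M(Q)^{\frac{1-s_c}{s_c}}E(Q).
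\]
This should be compared with \eqref{eq:thr}. The range contains configurations of about $s_c^{-1/4}$ solitons, and any fixed $u_0\in H^1$ belongs to it once $s_c$ is small.
\item By \cite{MaRa18}, the conclusion is false for $s_c=0$, $d=2$.
\item The theorem does not settle the whole problem. We prove nothing when $s_c$ is not small, in particular for the 3d cubic equation, or when \eqref{ME} fails. We have not computed $s_*(d)$.
\end{enumerate}
\end{remark}

Theorem \ref{thm1} comes from an estimate which is local in time.

\begin{theorem}\label{thm2}
Let $0<s_c<s_*(d)$ and $\lambda>0$. Let $u$ be a solution on $[t_0-2\lambda^2,t_0+2\lambda^2]$ with
$M(u)\le s_c^{-1/3}\lambda^{2s_c}$ and $E(u)\le\lambda^{2s_c-2}$. Then
\[
 \|\nabla u(t_0)\|_{L^2}^2\le L\lambda^{2s_c-2}.
\]
\end{theorem}

Thus a solution that has existed for a time $2\lambda^2$ and then exceeds this bound must blow up within a further time $2\lambda^2$. Since the bound is uniform, it passes to limits of solutions. Put
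\[
 \mathcal U:=\{u_0\in H^1(\R^d):\|u_0\|_{L^2}^{1-s_c}\|\nabla u_0\|_{L^2}^{s_c}<s_c^{-1/8}\}.
\]

\begin{corollary}\label{cor}
Let $0<s_c<s_*(d)$. The set of $u_0\in\mathcal U$ whose solutions blow up in finite positive time is open in $H^1$. Every $u_0\in\mathcal U$ that is a limit of forward global data generates a forward global solution which is bounded in $H^1$.
\end{corollary}

\begin{remark}
No assumption is made on the rate or the profile of the blow-up. In particular, inside $\mathcal U$ the boundary of the set of scattering data contains no blow-up solution. For $s_c=0$ it does contain such solutions \cite{MRS13}.
\end{remark}

\subsection{Idea of the proof}

Let $s=s_c$ and $\lambda=1$. We show that $\|\nabla u\|_{L^2}^2$ cannot take the value $L$ at a time that has a unit interval of existence on both sides. To do so we compare two estimates for
\[
 \int\big(\|\nabla u\|_{L^2}^2+\|u\|_{L^{p+1}}^{p+1}\big)\,dt,
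\]
which we call the action.

At the level $L$ the equation is still almost $L^2$-critical, because $L^s\approx1$. Hence a fixed amount of mass is concentrated at a very small scale. This mass either stays concentrated or spreads, and in both cases each dyadic scale costs a fixed amount of action. This gives the lower bound $cs^{-19/20}$. The uncertainty principle plays a similar role in Lushnikov's blow-up criterion \cite{Lus95}.

For the upper bound we choose a scale at which the mass consists of tight, well separated clusters and a dilute remainder. The variance $V$ about the cluster centers is then $O(s^{1/2})$ at the initial time. We estimate the symmetric difference $V(\tau)+V(-\tau)-2V(0)$. This removes $V'(0)$, about which nothing is known, and it is here that existence on both sides is used. The result is the upper bound $Cs^{-11/12}$. As in Ogawa and Tsutsumi \cite{OgTs91} and X.~Liu \cite{Liu26}, the localized variance itself keeps the exterior mass small.

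The main obstacle is the localization error. Small mass does not control it, since the gradient may become arbitrarily large at nearby times, while the virial identity gains only a factor $s$. We add to $V$ a tiny convex functional of the density, whose second time derivative cancels the error on the dense part of the remainder. Its construction is a second order, weighted version of the projection--averaging method of \cite{Yan26,LiYa26}. The convex envelope, the triangular maximal function, the logarithmic average over levels and the estimate on slices all appear in those papers. What we add is the convex formulation. It allows spatial weights, and so it can be combined with a fixed weight that is exactly quadratic on the clusters.

\section{Preliminaries}

From now on $s=s_c$ is small in terms of $d$. The constants $C,c>0$ depend only on $d$, and never on $s$. For a solution $u$ we write
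\[
 \rho=|u|^2,\qquad G(t)=\|\nabla u(t)\|_{L^2}^2,\qquad H(t)=G(t)+\|u(t)\|_{L^{p+1}}^{p+1}.
\]
The scaling $u\mapsto\lambda^{2/(p-1)}u(\lambda^2t,\lambda x)$ multiplies $M$ and $\int H\,dt$ by $\lambda^{-2s}$, and multiplies $E$, $G$ and $H$ by $\lambda^{2-2s}$.

\subsection{Gagliardo--Nirenberg inequalities}

Set
\[
 \alpha=\frac{2-2s}{d-2s}\ge\frac1d,\qquad\beta=\frac{2s}{d-2s}\le2s,\qquad\nu=\frac{d-1}{d-2s}\le1-\frac1{2d}.
\]
For a cube $\cC\subset\R^d$ of side $r$ we have
\begin{align}\label{eq:GN}
 \int_\cC|f|^{p+1}\le C\Big(\int_\cC|f|^2\Big)^{\alpha}\Big(\int_\cC|\nabla f|^2+r^{-2}|f|^2\Big)^{1+\beta}.
\end{align}
This includes the case $\cC=\R^d$, $r=\infty$. In one dimension less,
\begin{align}\label{eq:slice}
 \int_{\R^{d-1}}|f|^{p+1}\le C\Big(\int_{\R^{d-1}}|f|^2\Big)^{(1-\nu)(1+\frac2{1-2s})}\Big(\int_{\R^{d-1}}|\nabla f|^2\Big)^{\nu}.
\end{align}
The constants are uniform for small $s$, by interpolation between two fixed exponents.

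\subsection{Variational structure}

The virial functional is
\[
 K(u)=\|\nabla u\|_{L^2}^2-\frac{d(p-1)}{2(p+1)}\|u\|_{L^{p+1}}^{p+1}.
\]

\begin{lemma}\label{lem:var}
We have $M(Q)^{1-s}E(Q)^s\le C$. With $c_0=4/(d+1)$, every solution satisfies
\begin{align}\label{eq:K}
 4K(u(t))\le CE_+(u)-c_0sH(t).
\end{align}
\end{lemma}

\begin{proof}
The function $Q$ attains the best constant $C_{GN}$ in \eqref{eq:GN} on $\R^d$, and $K(Q)=0$ \cite{Wei83}. Therefore
\[
 \big(M(Q)^{1-s}\|\nabla Q\|_{L^2}^{2s}\big)^{\frac2{d-2s}}=\frac{2(p+1)}{d(p-1)C_{GN}}.
\]
A fixed test function shows $C_{GN}\ge c$, which gives the first claim. The second follows from the identity
\[
 4K=2(p-1)\Big(d-\frac{2s(p+1)}{p+3}\Big)E-\frac{4(p-1)}{p+3}\,sH.\qedhere
\]
\end{proof}

\subsection{Localized virial identity}

For a bounded field $\bA$ of real symmetric matrices put
\[
 \cS(\bA)=\int4\re(\bA\nabla u\cdot\nabla\overline u)-c_p\tr\bA\,|u|^{p+1}\,dx,\qquad c_p=\frac{2(p-1)}{p+1}.
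\]
Then $\cS(I)=4K(u)$ and $|\cS(\bA)|\le C\|\bA\|_{L^\infty}H$. If $\phi$ is real, smooth and bounded together with its derivatives, the standard virial identity reads
\begin{align}\label{eq:vir}
 \frac{d^2}{dt^2}\int\phi\rho\,dx=\cS(D^2\phi)+\int\nabla\Delta\phi\cdot\nabla\rho\,dx.
\end{align}
It remains valid for $\phi(x)=w(x)\varphi(x\cdot\omega)$, where $w$ is as before, $|\omega|=1$ and $\varphi\in H^3(\R)$, and the right side is continuous in $t$. To see this, mollify $\varphi$ and use
\[
 \int|\varphi'''(x\cdot\omega)||u||\nabla u|\,dx\le C\|\varphi'''\|_{L^2}\|u\|_{H^1}^2.
\]
For bounded Lipschitz $\psi$, the continuity equation for $\rho$ gives
\begin{align}\label{eq:mass}
 \big|\|\psi u(t_2)\|_{L^2}-\|\psi u(t_1)\|_{L^2}\big|\le2\|\nabla\psi\|_{L^\infty}\int_{t_1}^{t_2}G^{1/2}\,dt.
\end{align}

Some of our functionals are not twice differentiable. We write $F''(t_0)\succeq b$ if there is a $C^2$ function $\widetilde F\le F$ near $t_0$ with $\widetilde F(t_0)=F(t_0)$ and $\widetilde F''(t_0)\ge b$. Such inequalities can be added.

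\begin{lemma}\label{lem:conv}
Let $F,g$ be continuous on $[-\tau,\tau]$, with $F''(t)\succeq g(t)$ for all $|t|<\tau$. Then
\[
 F(\tau)+F(-\tau)-2F(0)\ge\int_{-\tau}^\tau(\tau-|t|)g(t)\,dt.
\]
\end{lemma}

\begin{proof}
Let $g_2''=g$. For $\eta>0$, the sum of $F-g_2+\eta t^2$ and an affine function has no interior local maximum. Hence $F-g_2$ is convex.
\end{proof}

\section{Convex corrector}\label{sec3}

Let $N\ge1$ and $0<\delta<1/2$, and put $N'=Ne^{C/\delta}$ with $C$ large. We can choose $h\in C_c^\infty((N,N'))$ with
\[
 h\ge0,\qquad\int h=1,\qquad Ah(A)+A^2|h'(A)|\le\delta,
\]
by taking $Ah(A)$ to be a dilated bump function of $\log A$. Set $\Theta(A)=\int_A^\infty h$. Then
\begin{align}\label{eq:Theta}
 0\le\Theta(A_1)-\Theta(A_2)\le\delta\log(A_2/A_1)\qquad(0<A_1\le A_2).
\end{align}

Let $\mathcal I$ be a countable family of disjoint open intervals of total length at most one. Define $\varphi_{\mathcal I}(x)=\frac12(x-y)(z-x)$ if $x\in(y,z)\in\mathcal I$, and $\varphi_{\mathcal I}=0$ elsewhere. For $0\le\sigma\in L^1(\R)$ put
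\[
 \Phi_A(\sigma)=\sup_{\mathcal I}\int\varphi_{\mathcal I}(\sigma-A)\,dx,\qquad\Phi(\sigma)=\int h(A)\Phi_A(\sigma)\,dA.
\]
The functional $\Phi$ is nonnegative, convex and Lipschitz in $L^1$. The next lemma describes one of its subgradients. It corresponds to \cite[Lemmas 2.1--2.3]{LiYa26}.

\begin{lemma}\label{lem:sub}
Let $\sqrt\sigma\in H^1(\R)$ and $\|\sigma\|_{L^1}\le\ell N$ with $\ell\le1$. Then $\Phi(\sigma)\le\ell^2\|\sigma\|_{L^1}$, and there is $\varphi\in H^3(\R)$ with the following properties, where $a:=1+\varphi''$.
\begin{enumerate}
\item $\Phi(\widetilde\sigma)\ge\Phi(\sigma)+\int\varphi(\widetilde\sigma-\sigma)$ for all $0\le\widetilde\sigma\in L^1$.
\item $|\varphi|+|\varphi'|\le\ell$, and $\varphi=0$ if $\|\sigma\|_{L^\infty}\le N$.
\item $\Theta(\|\sigma\|_{L^\infty})\le a\le(\Theta(\sigma)+\delta)\mathbf 1_{\{\sigma<N'\}}$.
\item $\int|a'\sigma'|\le C\delta\|(\sqrt\sigma)'\|_{L^2}^2$.
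\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1.} We identify the optimal intervals for a level $A\ge N$. Let $Z''=\sigma$ and $F_A=Ax^2/2-Z$. Let $W_A\ge0$ be $F_A$ minus its convex envelope, and let $\Omega_A=\{W_A>0\}$. Since $F_A$ is $C^2$ and superlinear with $F_A''\le A$, the envelope is $C^{1,1}$ and is affine on each component of $\Omega_A$, and these components are bounded. Off $\Omega_A$ we have $W_A=W_A'=0$ and $\sigma\le A$. Consequently
\begin{align}\label{eq:W}
 W_A''=(A-\sigma)\mathbf 1_{\Omega_A}\le A-\sigma\quad\text{a.e.}
\end{align}
Integrating over a component $I$ gives $\int_I\sigma=A|I|$. Hence $|\Omega_A|\le\ell$. Moreover $\Omega_A$ is bounded, since $\sigma\to0$ at infinity.

For any interval $(y,z)$, \eqref{eq:W} and integration by parts give
\[
 \int_y^z\tfrac12(x-y)(z-x)(\sigma-A)\,dx\le\int_y^zW_A\,dx-\frac{z-y}2\big(W_A(y)+W_A(z)\big),
\]
with equality if $(y,z)$ is a component of $\Omega_A$. So $\Phi_A(\sigma)=\int W_A$, and the supremum is attained by the family of components. Call the corresponding function $\varphi_A$, and define
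\[
 \varphi=\int h(A)\varphi_A\,dA.
\]
We have $0\le\varphi_A\le\ell^2/8$ and $|\varphi_A'|\le\ell/2$. The bound on $\Phi(\sigma)$ and assertions (1) and (2) follow.

\textbf{Step 2.} We compute $a$. For $\xi,\eta>0$, let $\sigma_{\xi,\eta}(x)$ be the average of $\sigma$ against the tent function with base $[x-\xi,x+\eta]$ and apex at $x$. The convex envelope is the infimum of the chords, so
\[
 W_A(x)=\sup_{\xi,\eta>0}\frac{\xi\eta}2\big(\sigma_{\xi,\eta}(x)-A\big)_+.
\]
Thus $\Omega_A=\{\sigma^*>A\}$, where $\sigma^*=\sup_{\xi,\eta}\sigma_{\xi,\eta}$ satisfies $\sigma\le\sigma^*\le\|\sigma\|_{L^\infty}$. For $x\in\Omega_A$ the supremum is attained when $(x-\xi,x+\eta)$ is the component containing $x$, and then $\xi\eta/2=\varphi_A(x)$. It follows that $A\mapsto W_A(x)$ is convex, with derivative $-\varphi_A(x)$ for a.e.\ $A$. Hence $\varphi=\int h'(A)W_A\,dA$, and \eqref{eq:W} yields
\[
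 a=1+\int_0^{\sigma^*}h'(A)(A-\sigma)\,dA=\Theta(\sigma^*)+(\sigma^*-\sigma)h(\sigma^*).
\]
This proves (3).

\textbf{Step 3.} We estimate $a'$. Let $v=|\sigma'|/\sigma$ on $\{\sigma>0\}$ and $v=0$ elsewhere, so that $\int v^2\sigma=4\|(\sqrt\sigma)'\|_{L^2}^2$. Let $\mathcal M$ and $\mathcal M_\sigma$ be the uncentered maximal operators for the measures $dx$ and $\sigma\,dx$. On the line they are bounded on the corresponding $L^2$ spaces, with an absolute constant. A tent is a superposition of indicator functions of intervals containing its apex. Therefore
\[
 |\sigma_{\xi,\eta}'|\le\min\big(\mathcal M\sigma',\ \sigma_{\xi,\eta}\,\mathcal M_\sigma v\big).
\]
The function $f=\log\max(\sigma^*,N)$ is the supremum of the functions $\log\max(\sigma_{\xi,\eta},N)$ over rational $\xi,\eta$. Taking finite maxima and passing to the limit, we get
\[
 |f'|\le\min(N^{-1}\mathcal M\sigma',\mathcal M_\sigma v)\in L^2(\R).
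\]
The formula for $a$ is unchanged if $\sigma^*$ is replaced by $e^f$. Differentiating it gives
\[
 a'=(e^f-\sigma)h'(e^f)e^ff'-h(e^f)\sigma',\qquad|a'|\le\delta\big(|f'|+e^{-f}|\sigma'|\big).
\]
Thus $a'\in L^2$, and the compactly supported function $\varphi$ lies in $H^3$. Finally,
\[
 \int|a'\sigma'|\le\delta\int(\mathcal M_\sigma v+v)\,v\sigma\le C\delta\int v^2\sigma.\qedhere
\]
\end{proof}

We apply $\Phi$ to weighted marginals of a solution. Let $|\omega|=1$, and let $w\ge0$ be smooth with bounded derivatives and $\|w\|_{C^3}\le\Gamma$, where $\Gamma\ge1$. Define
\[
 \sigma(t,y)=\int_{\{x\cdot\omega=y\}}w\rho(t).
\]
Since $w\ge0$, we have $|\nabla w|^2\le C\Gamma w$. Hence $\sqrt w$ is Lipschitz, and
\begin{align}\label{eq:marg}
\begin{split}
 \|\partial_y\sqrt\sigma\|_{L^2}^2&\le2\int w|\partial_\omega u|^2+C\Gamma M,\\
 \|\sigma\|_{L^\infty}&\le\|\partial_y\sigma\|_{L^1}\le C\Gamma\big(M+\sqrt{MG}\big).
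\end{split}
\end{align}

\begin{lemma}\label{lem:flow}
Suppose that $\ell:=\Gamma M/N$ is small. Then $F(t):=\Phi(\sigma(t))$ is continuous and $0\le F\le\ell^2\Gamma M$. At each time,
\[
 F''\succeq\cS\big(w(a-1)\,\omega\otimes\omega\big)-C\delta\int w|\partial_\omega u|^2-C\Gamma\ell H,
\]
where $a=a(x\cdot\omega)$ is given by Lemma \ref{lem:sub} at that time.
\end{lemma}

\begin{proof}
Fix a time $t_0$ and the corresponding $\varphi$, and set $\phi=w\varphi(x\cdot\omega)$. By Lemma \ref{lem:sub} (1), the function $\int\phi\rho(t)$ plus a constant touches $F$ from below at $t_0$. It remains to estimate the right side of \eqref{eq:vir} at $t_0$.

If $\|\sigma\|_{L^\infty}\le N$, then $\varphi=0$ and there is nothing to prove. Otherwise \eqref{eq:marg} gives $1\le C\ell(1+\sqrt{G/M})$, so that
\begin{align}\label{eq:active}
 M+\sqrt{MG}\le C\ell G.
\end{align}
By Lemma \ref{lem:sub} (2) and (3),
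\[
 D^2\phi=w(a-1)\,\omega\otimes\omega+O(\Gamma\ell),\qquad\nabla\Delta\phi=wa'\omega+O(\Gamma).
\]
Moreover,
\[
 \int wa'\partial_\omega\rho\,dx=\int a'\partial_y\sigma\,dy+\int(a-1)\,\partial_\omega(\rho\,\partial_\omega w)\,dx.
\]
The first term on the right is estimated by Lemma \ref{lem:sub} (4) and \eqref{eq:marg}. All the remaining errors are bounded by $C\Gamma(\ell H+M+\sqrt{MG})$, and \eqref{eq:active} finishes the proof.
\end{proof}

\section{Cluster decomposition}

For a finite set $X\subset\R^d$, possibly empty, let $X(r)=\bigcup_{z\in X}B(z,r)$. The next lemma is a quantitative pigeonhole argument in the spirit of Lions \cite{Lio84}. It is important that it uses far fewer than $1/s$ dyadic scales. From now on $\eps:=s^{1/2}$.

\begin{lemma}\label{lem:clus}
Let $\rho\ge0$ and $\int\rho\le s^{-1/3}$. There are $R\in[\exp(-s^{-9/10}),1]$ and a set $X$ with $\#X\le2s^{-5/6}$ such that:
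\begin{enumerate}
\item distinct points of $X$ are at distance at least $R/(2s^2)$;
\item $\int_{X(R/s^2)\setminus X(sR)}\rho\le\eps$;
\item $\int_{B(y,R/s^2)\setminus X(sR)}\rho\le2\eps$ for every $y\in\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function
\[
 m(r)=\sup_X\Big(\int_{X(r)}\rho-\eps\,\#X\Big)
\]
is nondecreasing and takes values in $[0,s^{-1/3}]$. So there is $1\le k\le\lceil4s^{-5/6}\rceil$ such that $m(s^{3k-3})\le m(s^{3k})+\eps/4$. Put $R=s^{3k-1}$, which lies in the stated range. Choose $X$ within $\eps/4$ of the supremum defining $m(sR)$. Then $\#X\le2s^{-5/6}$, and
\begin{align}\label{eq:opt}
 \int_{X'(R/s^2)}\rho-\eps\,\#X'\le\int_{X(sR)}\rho-\eps\,\#X+\frac\eps2
\end{align}
for every finite set $X'$. The choices $X'=X$ and $X'=X\cup\{y\}$ give (2) and (3). If (1) failed for a pair $z,z'$, we would have $B(z',sR)\subset B(z,R/s^2)$, and $X'=X\setminus\{z'\}$ would violate \eqref{eq:opt}.
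\end{proof}

\section{Proof of Main Theorem}

\subsection{Upper bound for the action}

\begin{proposition}\label{prop:up}
Let $u$ be a solution on $[-1,1]$ with $M\le s^{-1/3}$ and $E\le1$. Then there is $T\in[\exp(-3s^{-9/10}),1]$ such that
\[
 \int_{-T}^TH(t)\,dt\le Cs^{-11/12}.
\]
\end{proposition}

The proof occupies this subsection. Apply Lemma \ref{lem:clus} to $\rho(0)$, and rescale $u$ with $\lambda=R$. Because $R^{-2s}\le2$, the new solution, still called $u$, exists on $[-1,1]$ and satisfies $M\le2s^{-1/3}$ and $E\le1$. The points of the rescaled set $X$ are $1/(2s^2)$-separated, and
\begin{align}\label{eq:init}
 \int_{X(s^{-2})\setminus X(s)}\rho(0)\le2\eps,\qquad\sup_y\int_{B(y,s^{-2})\setminus X(s)}\rho(0)\le4\eps.
\end{align}

We first define the localized variance. Let $\zeta_0$ be smooth and nondecreasing, with $\zeta_0=0$ on $[0,1]$ and $\zeta_0=1$ on $[2,\infty)$. Let $k=24d+1$ and
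\[
 \phi_0(x)=\int_0^{|x|}r\big(1-\zeta_0(r)^k\big)\,dr.
\]
This function equals $|x|^2/2$ for $|x|\le1$ and is constant for $|x|\ge2$. Let $0\le\chi\le1$ be smooth, equal to one on $B(0,10)$ and supported in $B(0,20)$. Put
\[
 \phi(x)=\sum_{z\in X}\phi_0(x-z)\chi(s(x-z)),\qquad V(t)=\int\phi\rho(t),
\]
and
\[
 \bA(x)=I-\sum_{z\in X}D^2\phi_0(x-z).
\]
The summands of $\phi$ have disjoint supports, and $D^2\phi=I-\bA+O(s^2)$. By \eqref{eq:init} and \eqref{eq:vir},
\begin{align}\label{eq:V}
 V(0)\le C\eps,\qquad V''\le4K(u)-\cS(\bA)+Cs^2H+CM.
\end{align}
The eigenvalues of $I-D^2\phi_0$ are $\zeta_0^k$ and $\zeta_0^k+kr\zeta_0^{k-1}\zeta_0'$. Hence, with $\zeta(x)=\zeta_0(\dist(x,X))$,
\begin{align}\label{eq:A}
 \zeta^kI\le\bA\le C\zeta^{k-1}I.
\end{align}

Next we define the corrector. Take a smooth partition of unity consisting of at most $Cs^{-2d}\#X$ functions supported in balls of radius $s^2$, and of one further function supported off $X(2)$, where $\bA=I$. We may assume that all their $C^3$ norms are at most $Cs^{-6}$. Freeze $\bA$ at one point of each support and diagonalize it. This produces unit vectors $\omega_j$ and smooth functions $w_j\ge0$, $1\le j\le J$, such that
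\begin{align}\label{eq:dec}
 \widetilde\bA:=\sum_{j=1}^Jw_j\,\omega_j\otimes\omega_j=\bA+O(s^2),\qquad\sum_{j=1}^Jw_j\le C.
\end{align}
Moreover $J$, $M$ and $\|w_j\|_{C^3}$ are all bounded by $\Gamma:=s^{-2d-7}$.

We use Section \ref{sec3} with $N=\Gamma^5$ and $\delta=c_1s$, so that $\ell\le\Gamma^{-3}$. Let $\sigma_j$, $a_j$ and $F_j$ be associated with $(w_j,\omega_j)$, and put $F=\sum_jF_j$. We fix $c_1=c_1(d)$ so small that the terms $C\delta\int w_j|\partial_{\omega_j}u|^2$ in Lemma \ref{lem:flow} add up to at most $c_0sH/4$. With this choice $N'\le e^{C/s}$. From Lemma \ref{lem:flow}, \eqref{eq:K}, \eqref{eq:V} and \eqref{eq:dec} we obtain $0\le F\le s^2$ and
\begin{align}\label{eq:main}
 (F-V)''\succeq\Big(\frac34c_0s-Cs^2\Big)H-Cs^{-1/3}+\mathcal R,
\end{align}
where
\[
 \mathcal R:=\sum_j\int w_ja_j\big(4|\partial_{\omega_j}u|^2-c_p|u|^{p+1}\big)\,dx.
\]
We control $\mathcal R$ in terms of the local mass away from the clusters,
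\[
 \mu(t):=\sup\Big\{\int_{B(y,1/4)}\rho(t):\dist(y,X)\ge1\Big\}.
\]
No bound on $H(t)$ is assumed in the following lemma.

\begin{lemma}\label{lem:R}
Let $\kappa=1/(12d)$. If $\mu(t)\le s^{1/4}$, then $\mathcal R(t)\ge-s^{1+\kappa}H(t)-CM$.
\end{lemma}

\begin{proof}
Write $\overline H=H+M$, and let
\[
 A_-=s^{C_1}\overline H^{1/2},\qquad A_+=s^{-C_1}\overline H^{1/2},
\]
where $C_1=C_1(d)$ is large. By \eqref{eq:marg}, $\|\sigma_j\|_{L^\infty}\le A_+$ for all $j$.

\textbf{Step 1.} We show that slices of low density are negligible. Let $A=\min(A_-,N')$ and $U_j=\{x:\sigma_j(x\cdot\omega_j)\le A\}$. We claim that
\begin{align}\label{eq:low}
 \sum_j\int_{U_j}w_j|u|^{p+1}\le Cs^2\overline H.
\end{align}
Let $f=\sqrt{w_j}\,u$. Then $\|f\|_{L^2}^2\le C\Gamma$ and $\|\nabla f\|_{L^2}^2\le C\Gamma\overline H$. Since $A\le e^{C/s}$, we have $A^{2/(1-2s)}\le CA^2$. Apply \eqref{eq:slice} on each slice, and then H\"older's inequality in $x\cdot\omega_j$. This gives
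\[
 \int_{U_j}|f|^{p+1}\le C(\Gamma A^2)^{1-\nu}(\Gamma\overline H)^\nu\le C\Gamma s^{C_1/d}\,\overline H.
\]
Distinguishing the cases $w_j\le\Gamma^{-2}$ and $w_j>\Gamma^{-2}$, we see that
\[
 w_j|u|^{p+1}\le\Gamma^{-2}|u|^{p+1}+\Gamma^3|f|^{p+1}.
\]
So the left side of \eqref{eq:low} is at most $C(\Gamma^{-1}+\Gamma^5s^{C_1/d})\overline H$. This proves the claim for large $C_1$.

If $A_-\ge N'$, then $0\le a_j\le2\cdot\mathbf 1_{U_j}$ by Lemma \ref{lem:sub} (3), and the lemma follows from \eqref{eq:low}. We may therefore assume that $A=A_-<N'$. In particular $\overline H\le e^{C/s}$.

\textbf{Step 2.} We show that
\begin{align}\label{eq:wGN}
 \int\tr\bA\,|u|^{p+1}\le Cs^{2\kappa}\int\bA\nabla u\cdot\nabla\overline u+Cs^2H+CM.
\end{align}
Divide $\R^d$ into cubes $\cC$ of side $r=s^\kappa$. If $\inf_\cC\zeta\le r$, then $\zeta\le Cr$ on $\cC$, and \eqref{eq:A} gives $\tr\bA\le Cr^{k-1}=Cs^2$ there.

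On any other cube we have $\zeta\le C\inf_\cC\zeta$, so that $\tr\bA\le Cr^{-1}\inf_\cC\zeta^k$. Such a cube lies outside $X(1)$. Hence
\[
 \Big(\int_\cC\rho\Big)^\alpha\le s^{1/(4d)}=r^3.
\]
Also $(r^{-2}\overline H)^\beta\le C$, by the bound on $\overline H$. Now \eqref{eq:GN} and \eqref{eq:A} yield
\[
 \int_\cC\tr\bA\,|u|^{p+1}\le Cr^2\inf_\cC\zeta^k\int_\cC\big(|\nabla u|^2+r^{-2}\rho\big)
 \le Cr^2\int_\cC\bA\nabla u\cdot\nabla\overline u+C\int_\cC\rho.
\]
Summing over the cubes gives \eqref{eq:wGN}.

\textbf{Step 3.} Put $\theta=\Theta(A_+)\in[0,1]$, a number independent of $j$. By Lemma \ref{lem:sub} (3) and \eqref{eq:Theta}, we have $\theta\le a_j\le2$ everywhere, and
\[
 a_j\le\theta+\delta+\delta\log(A_+/A_-)\le\theta+Cs\log(1/s)\qquad\text{off }U_j.
\]
Together with \eqref{eq:low} and \eqref{eq:dec}, this gives
\[
 \mathcal R\ge4\theta\int\bA\nabla u\cdot\nabla\overline u-c_p\big(\theta+Cs\log(1/s)\big)\int\tr\bA\,|u|^{p+1}-Cs^2\overline H.
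\]
Insert \eqref{eq:wGN}. The kinetic term with the factor $\theta s^{2\kappa}$ is absorbed by the first term, and we are left with
\[
 \mathcal R\ge-Cs^{1+2\kappa}\log(1/s)H-Cs^2H-CM.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:up}]
Let $\tau_0=s^{5/12}$ and
\[
 Y(\tau)=\int_{-\tau}^\tau(\tau-|t|)H(t)\,dt.
\]
The function $\mu$ is continuous, and $\mu(0)\le4\eps$ by \eqref{eq:init}. Suppose that $\tau\le\tau_0$ and that $\mu\le s^{1/4}$ on $[-\tau,\tau]$. By \eqref{eq:main} and Lemma \ref{lem:R},
\[
 (F-V)''\succeq\frac12c_0sH-Cs^{-1/3}\qquad\text{on }(-\tau,\tau).
\]
Since $0\le F\le s^2$ and $\tau_0^2s^{-1/3}=\eps$, Lemma \ref{lem:conv} gives
\begin{align}\label{eq:key}
 V(\tau)+V(-\tau)+\frac12c_0sY(\tau)\le2V(0)+2s^2+C\eps\le C\eps.
\end{align}

We deduce that $\mu(\pm\tau)\le C\eps$. If $1\le\dist(y,X)\le5/s$, then $\phi\ge1/4$ on $B(y,1/4)$, and \eqref{eq:key} applies directly. If $\dist(y,X)>5/s$, let $\psi(x)=\chi(10s(x-y))$. This function equals one on $B(y,1/4)$ and is supported in $B(y,s^{-2})\setminus X(s)$. By \eqref{eq:vir}, \eqref{eq:init} and \eqref{eq:key},
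\[
 \int\psi\rho(\tau)+\int\psi\rho(-\tau)\le8\eps+Cs^2Y(\tau)+Cs^4M\le C\eps.
\]

Since $C\eps<s^{1/4}$, a continuity argument shows that \eqref{eq:key} holds for $\tau=\tau_0$. Hence
\[
 \int_{-\tau_0/2}^{\tau_0/2}H\,dt\le\frac2{\tau_0}Y(\tau_0)\le\frac{C\eps}{s\tau_0}=Cs^{-11/12}.
\]
Undoing the scaling multiplies the left side by $R^{2s}\le1$. The proposition follows with $T=R^2\tau_0/2$.
\end{proof}

\subsection{Lower bound for the action}

\begin{proposition}\label{prop:down}
Let $\exp(-3s^{-9/10})\le T\le1$. Let $u$ be a solution on $[0,T]$ with $M\le s^{-1/3}$, $E\le1$ and $G(0)=L$. Then
\[
 \int_0^TH(t)\,dt\ge cs^{-19/20}.
\]
\end{proposition}

\begin{proof}
Let $r=L^{-1/3}$. Then $r^{-2}M\le L$ and $(2L)^\beta\le C$. Summing \eqref{eq:GN} over a grid of cubes of side $r$, we get
\[
 \frac L2\le(p+1)\Big(\frac L2-E\Big)=\|u(0)\|_{L^{p+1}}^{p+1}\le CL\sup_\cC\Big(\int_\cC\rho(0)\Big)^\alpha.
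\]
So there is a cube $\cC$ with $\int_\cC\rho(0)\ge c_2$, where $c_2=c_2(d)>0$.

For $r^2\le\tau\le T$, choose $0\le\psi\le1$ equal to one on $\cC$, supported in a ball of radius $C\sqrt\tau$, with $|\nabla\psi|\le\tau^{-1/2}$. If $\|\psi u(t)\|_{L^2}^2\le c_2/4$ for some $t\in[0,\tau]$, then \eqref{eq:mass} gives $\int_0^\tau G^{1/2}\,dt\ge c\sqrt\tau$. If not, H\"older's inequality gives
\[
 \|u(t)\|_{L^{p+1}}^{p+1}\ge c\tau^{-d(p-1)/4}\ge c\tau^{-1}\qquad\text{for all }t\in[0,\tau].
\]
In both cases $\int_0^\tau H^{1/2}\,dt\ge c\sqrt\tau$. By Hardy's inequality,
\[
 4\int_0^TH\,dt\ge\int_{r^2}^T\Big(\frac1\tau\int_0^\tau H^{1/2}\,dt\Big)^2d\tau\ge c\log\frac T{r^2}.
\]
Finally, $\log(T/r^2)\ge\frac23s^{-19/20}-3s^{-9/10}\ge\frac12s^{-19/20}$.
\end{proof}

\subsection{Boundedness and stability of blow-up}

\begin{proof}[Proof of Theorem \ref{thm2}]
By scaling and translation we may assume that $\lambda=1$ and $t_0=0$. Since $11/12<19/20$, Propositions \ref{prop:up} and \ref{prop:down}, applied to time translates of $u$, show that $G(t)\ne L$ for every $t\in[-1,1]$. Proposition \ref{prop:up} also provides a time $t_1\in[-1,1]$ with
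\[
 G(t_1)\le Cs^{-11/12}\exp(3s^{-9/10})<L.
\]
By continuity, $G<L$ on $[-1,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose that $u$ exists on $[0,\infty)$. If $E\le0$, then Theorem \ref{thm2} applies with every large $\lambda$ and shows that $G(t)\to0$ as $t\to\infty$. On the other hand, $E\le0$ and \eqref{eq:GN} imply $M^\alpha G(t)^\beta\ge c$. This contradiction shows that $E>0$.

Define $\lambda$ by $\lambda^{2s-2}=E$. By \eqref{ME},
\[
 M\lambda^{-2s}=ME^{\frac s{1-s}}\le s^{-\frac1{4(1-s)}}\le s^{-1/3}.
\]
Theorem \ref{thm2} now gives $G(t)\le LE$ for $t\ge2\lambda^2$. On $[0,2\lambda^2]$ the solution is bounded by continuity. The statement for negative time follows by considering $\overline{u(-t)}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $0\ne u_0\in\mathcal U$, and rescale so that $M=s^{-1/3}$. Then $G(0)\le s^{1/(13s)}$, and in particular $E\le1$.

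We first check that $u$ exists on $[-2,2]$. By H\"older's inequality and \eqref{eq:GN}, the mass of $u_0$ in any cube of side $3/s$ is at most $s$. As long as $|t|\le2$ and $G$ stays below one, \eqref{eq:mass} shows that the mass of $u(t)$ in any cube of side $1/s$ is at most $Cs$. Summing \eqref{eq:GN} over such cubes, we find $\|u(t)\|_{L^{p+1}}^{p+1}\le Cs^{1/d}$. Conservation of energy then gives $G(t)\le G(0)+Cs^{1/d}<1/2$. The claim follows by continuity.

If $u$ is forward global, Theorem \ref{thm2} therefore applies at every $t_0\ge0$. In the original variables it reads
\begin{align}\label{eq:unif}
 \sup_{t\ge0}\|\nabla u(t)\|_{L^2}^2\le L\big(s^{1/3}M(u_0)\big)^{-\frac{1-s}s}.
\end{align}

Now let $0\ne u_0\in\mathcal U$ be an $H^1$ limit of forward global data. Since $\mathcal U$ is open, these data eventually lie in $\mathcal U$ and their solutions satisfy \eqref{eq:unif}. By continuous dependence, the solution with datum $u_0$ obeys the same bound on its forward lifespan. It is thus forward global and bounded. The case $u_0=0$ is trivial. Hence the forward global data form a relatively closed subset of $\mathcal U$, and its complement in $\mathcal U$ is open.
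\end{proof}

\end{document}
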